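# A short proof of the duality for Sugihara monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fussner and Galatos proved that Sugihara monoids are dually equivalent to Sugihara spaces. Their proof combines the Galatos–Raftery equivalence, Esakia duality, the Davey–Werner duality and the structure theory of Sugihara monoids. We prove the same theorem, with the same functors, with and without bounds, using only the prime filter theorem and compactness. We also show that the ternary relation on prime filters is the majority of three inclusions, which gives a short proof of their reflection theorem. The Galatos–Raftery equivalence follows as a corollary.

## 1. Introduction

### Previous results

Sugihara monoids are the algebras of the relevance logic R-mingle with Ackermann constants [1]. Dunn [6] gave R-mingle a three-valued Kripke semantics with a binary accessibility relation. Urquhart [13] gave a duality for bounded relevant algebras based on a ternary relation. Galatos and Raftery [9, 10] proved that Sugihara monoids are categorically equivalent to enrichments of their negative cones.

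The main theorem of Fussner and Galatos [8] lifts Dunn's semantics to a dual equivalence (Theorem A below). They then connect it to Urquhart's duality by a reflection construction (Theorem B). Their proof of Theorem A, developed in Sections 2–5 of [8], uses:

1. the Galatos–Raftery equivalence, recast through a new twist product;
2. Esakia duality [7], extended to algebras with a Boolean constant;
3. the Davey–Werner duality [5], extended to unbounded algebras by the NU Strong Duality Theorem [4];
4. semilinearity of Sugihara monoids, and their generation as a quasivariety by two chains.

I know of no other proof of the full theorem. The later natural dualities of Cabrer and Priestley [3] concern finitely generated subvarieties and subquasivarieties.

### What is new

The theorems are those of [8], and the contribution is their proofs.

- The proof of Theorem A, in Section 3, uses none of items 1–4. It starts from the axioms and treats the bounded and unbounded cases together.
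- For Theorem B, a majority rule (Lemma 5) replaces the analysis of products of prime filters in [8], and naturality replaces the case analysis for morphisms. Like [8], we use Urquhart's duality for this theorem.
- The Galatos–Raftery equivalence, which is the main input of [8], becomes a consequence (Section 5).

Several ingredients are borrowed. Formula (2) below is essentially Dunn's clause for implication [6], rewritten for the product, and Lemma 3 is the corresponding truth lemma. The laws in Lemma 1 are known, but we derive them directly. Step 3 follows the usual pattern of Esakia duality. Step 4 uses the lattice argument from the Stone–Weierstrass theorem [12]. One of the implications used in Lemma 5 is the Routley–Meyer postulate for mingle [11].

## 2. The theorem

### Algebras

A *Sugihara monoid* is a distributive lattice with a commutative idempotent monoid operation, with unit $t$, and with operations $\to$ and $\neg$ such that
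$$ab\le c\iff a\le b\to c,\qquad \neg\neg a=a,\qquad a\to\neg b=b\to\neg a.$$
These laws imply that the product is monotone and distributes over joins, and that
$$\text{the relation } ab\le\neg c \text{ is symmetric in } a,b,c. \tag{1}$$
Put $f=\neg t$. Setting one variable equal to $t$ in (1) shows that $\neg$ reverses the order and that
$$ab\le f\iff a\le\neg b.$$
Conversely, (1) and $\neg\neg a=a$ give $ab\le c\iff a\le\neg(b\cdot\neg c)$. They therefore imply the three laws, with $b\to c=\neg(b\cdot\neg c)$. So we may ignore $\to$.

Let $\mathsf{SM}$ be the category of Sugihara monoids. Let $\mathsf{SM}_\bot$ be the category of bounded ones, with the bounds as constants.

### Spaces

A *Priestley space* is a compact space with a partial order $\preceq$ such that, whenever $x\not\preceq y$, some clopen up-set contains $x$ but not $y$. Such a space is Hausdorff, and all sets ${\uparrow}x$ and ${\downarrow}x$ are closed. It is an *Esakia space* if ${\downarrow}U$ is clopen for every clopen $U$.

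A *Sugihara space* is an Esakia space in which every ${\uparrow}x$ is a chain, together with a clopen set $D$ of minimal points. It is *pointed* if it has a distinguished greatest element $\top\notin D$. A morphism is a continuous map $\varphi\colon X\to Y$ such that
$$\varphi[{\uparrow}x]={\uparrow}\varphi(x)\ \text{ for all }x,\qquad \varphi^{-1}[D_Y]=D_X,$$
and, in the pointed case, $\varphi(\top)=\top$. The unpointed and pointed categories are $\mathsf{SS}$ and $\mathsf{pSS}$.

These are the categories of [8, §5]. There the spaces also carry the comparability relation $Q$, which is automatically closed, reflexive and preserved by monotone maps. The remaining axioms on $Q$ are
$$xQy,\ x\in D\ \Rightarrow\ x\preceq y,\qquad\qquad xQy,\ y\preceq z\ \Rightarrow\ zQx.$$
They say exactly that the points of $D$ are minimal and that principal up-sets are chains. The condition $\top\notin D$ is implicit in [8], where pointed spaces embed in nonempty powers of a three-element space satisfying it. It excludes only the one-point space with $D=\{\top\}$.

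### Functors

Let $L=\{-1,0,1\}$ have the discrete topology, its usual lattice order $\le$, and the negation $\neg u=-u$. Give it a second order $\preceq$, in which $-1$ and $1$ are incomparable and lie below $0$. A map $\alpha$ into $L$ is $\preceq$-monotone exactly when $\{\alpha\ge0\}$ and $\{\alpha\le0\}$ are up-sets.

For a Sugihara monoid $A$, let $A_+\subseteq L^A$ consist of the maps preserving $\wedge,\vee,\neg$. We call these maps *points*. Give $A_+$ the product topology and the pointwise order $\preceq$. Let $D$ be the set of points that never vanish, and let $\top$ be the zero map. In the bounded case, points must also preserve the bounds. This removes the zero map and nothing else.

For a Sugihara space $X$, let $X^+$ consist of the continuous $\preceq$-monotone maps $X\to L$ that vanish nowhere on $D$ and, in the pointed case, vanish at $\top$. Define $\wedge,\vee,\neg$ pointwise, let $t$ be the indicator function of $D$, and put
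$$
\alpha\beta=\begin{cases}
1&\text{on }{\downarrow}\{\alpha+\beta>0\},\\
0&\text{on }\{\alpha=\beta=0\},\\
-1&\text{elsewhere.}
\end{cases}\tag{2}
$$
Here $+$ is addition of integers. The first two sets are disjoint because the second is an up-set. In the unpointed case, the bounds of $X^+$ are the constant maps $\pm1$.

On morphisms, both constructions act by composition: $h_+(x)=x\circ h$ and $\varphi^+(\alpha)=\alpha\circ\varphi$.

**Theorem A.** *The functors $(-)_+$ and $(-)^+$ form a dual equivalence between $\mathsf{SM}$ and $\mathsf{pSS}$, and between $\mathsf{SM}_\bot$ and $\mathsf{SS}$. The natural isomorphisms $A\to(A_+)^+$ and $X\to(X^+)_+$ are the evaluation maps.*

## 3. Proof of Theorem A

Prime filters are nonempty and proper. We use the prime filter theorem in this form: in a distributive lattice, a filter omitting an element extends to a prime filter omitting it.

### Step 1. The algebra $X^+$

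The set $X^+$ contains $t$ and is closed under $\wedge,\vee,\neg$. Write $P(\alpha_1,\dots,\alpha_n)$ for the set on which the $\alpha_i$ are all nonnegative and not all zero. Thus $P(\alpha,\beta)=\{\alpha+\beta>0\}$. Note that $\alpha\beta\ge\alpha\wedge\beta$.

*The product belongs to $X^+$.* It is continuous by the Esakia condition, and it satisfies the conditions at $D$ and $\top$. The sets $\{\alpha\beta\le0\}$ and $\{\alpha\beta=0\}$ are up-sets. For monotonicity it remains to show that $(\alpha\beta)(x)=1$ and $x\preceq y$ imply $(\alpha\beta)(y)\ge0$.

Choose $z\succeq x$ in $P(\alpha,\beta)$. Since ${\uparrow}x$ is a chain, $y$ and $z$ are comparable. If $y\preceq z$, then $(\alpha\beta)(y)=1$. If $z\preceq y$, then $\alpha(y),\beta(y)\ge0$, so $(\alpha\beta)(y)\ge0$.

*The axioms hold.* A map into $L$ is determined by its $1$-set and its $0$-set. The product is clearly commutative. We have $\alpha\alpha=\alpha t=\alpha$, because $P(\alpha,\alpha)=P(\alpha,t)=\{\alpha=1\}$ is a down-set and $t$ vanishes wherever $\alpha$ does. Next,
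$${\downarrow}P(\alpha\beta,\gamma)={\downarrow}P(\alpha,\beta,\gamma).\tag{3}$$
The inclusion $\supseteq$ is immediate from (2). For $\subseteq$, let $x\in P(\alpha\beta,\gamma)$. If $(\alpha\beta)(x)=0$, then $x\in P(\alpha,\beta,\gamma)$. Otherwise some $y\succeq x$ lies in $P(\alpha,\beta)$. Then $\gamma(y)\ge0$, so $y\in P(\alpha,\beta,\gamma)$.

By (2) and (3), the $1$-set and the $0$-set of $(\alpha\beta)\gamma$ are symmetric in $\alpha,\beta,\gamma$. This gives associativity. Also, $\alpha\beta\le\neg\gamma$ holds exactly when the set in (3) is empty, which gives (1). Hence $X^+$ is a Sugihara monoid.

*Morphisms.* A morphism $\varphi$ satisfies $\varphi^{-1}[{\downarrow}S]={\downarrow}\varphi^{-1}[S]$ for every set $S$. So $\varphi^+$ preserves the product (2). It plainly preserves the other operations.

### Step 2. Points of an algebra

Fix a Sugihara monoid $A$.

**Lemma 1.** *For all $a,b\in A$:*

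- (i) $a\wedge b\le ab\le a\vee b$;
- (ii) $a\wedge\neg a\le f\le t\le a\vee\neg a$;
- (iii) $a\wedge\neg(ab)\le\neg b$;
- (iv) $a\cdot\neg b\le\neg(b\cdot\neg a)$;
- (v) $ab\wedge\neg(ab)\le a\wedge b$;
- (vi) $a(a\wedge t)=a$.

*Proof.* (i) We have $(a\wedge b)^2\le ab\le(a\vee b)^2$.

(ii) We have $a\wedge\neg a\le a\cdot\neg a\le f$, and negating gives $t\le a\vee\neg a$. From $ff\le f$ we get $f\le\neg f=t$.

(iii) Applying (1) to $ab\le ab$ gives $a\cdot\neg(ab)\le\neg b$. Now use (i).

(iv) We have $(a\cdot\neg b)(b\cdot\neg a)=(a\cdot\neg a)(b\cdot\neg b)\le ff=f$.

(v) Put $c=ab$. Since $c=ca$, we have $(c\cdot\neg c)\cdot\neg a=(c\cdot\neg c)(a\cdot\neg a)\le f$. So $c\wedge\neg c\le c\cdot\neg c\le a$, and likewise for $b$.

(vi) By (ii) and distributivity, $t=(a\wedge t)\vee(\neg a\wedge t)$. Hence $a=a(a\wedge t)\vee a(\neg a\wedge t)$. The second term lies below the first:
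$$a(\neg a\wedge t)\le f\wedge a\le a\wedge t\le a(a\wedge t).\qquad\square$$

For $x\in A_+$, $a,b\in A$ and a prime filter $F$, put
$$F_x=\{a:x(a)\ge0\},\qquad F'=\{a:\neg a\notin F\},$$
$$W(a,b)=\{x\in A_+:x(a)+x(b)>0\}.$$
The map $F\mapsto F'$ is an inclusion-reversing involution on the prime filters.

**Lemma 2.**

- (a) *$x(t)=1$ if $x\in D$, and $x(t)=0$ otherwise.*
- (b) *$x\preceq y$ if and only if $F_x\subseteq F_y$. The prime filters containing $t$ are exactly the $F_x$ with $x\ne0$.*
- (c) *The other prime filters are exactly the sets $F_x'=\{a:x(a)=1\}$ with $x\neq0$ and $x\notin D$. Consequently, points separate the elements of $A$.*
- (d) *Every neighbourhood of a nonzero point $z$ contains a set $W(a,b)$ containing $z$.*

*Proof.* (a) Lemma 1(ii) gives $-x(t)\le x(t)\le|x(a)|$ for every $a$.

(b) By definition, $x\preceq y$ means that $x(a)\ge0\Rightarrow y(a)\ge0$ and $x(a)\le0\Rightarrow y(a)\le0$ for all $a$. The second condition is the first applied to $\neg a$.

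If $x\ne0$, then $F_x$ is a prime filter containing $t$. Conversely, let $F$ be such a filter. Then $F'\subseteq F$, since $t\le a\vee\neg a$. Let $x$ be $1$ on $F'$, $0$ on $F\setminus F'$, and $-1$ off $F$. It preserves $\wedge$ and $\vee$ because $F$ and $F'$ are prime filters, and it preserves $\neg$ by the definition of $F'$. So $x$ is a nonzero point with $F_x=F$.

(c) A prime filter $G$ omitting $t$ also omits $f$, so $t\in G'$. Now apply (b) and (a). Points separate elements because prime filters do.

(d) The neighbourhood contains all points agreeing with $z$ on some finite set $E\subseteq A$. Enlarge $E$ so that it is closed under $\neg$ and $z$ attains the value $1$ on it. Put
$$a=\bigwedge\{c\in E:z(c)\ge0\},\qquad b=\bigwedge\{c\in E:z(c)=1\}.$$
Since $a\le b$, a point $x$ lies in $W(a,b)$ exactly when $x(a)\ge0$ and $x(b)=1$. Since $E$ is closed under $\neg$, this holds exactly when $x$ agrees with $z$ on $E$. $\square$

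The next lemma is the core of the proof. It says that the product of $A$ obeys (2).

**Lemma 3.** *For $x\in A_+$ and $a,b\in A$,*
$$x(ab)=1\iff x\in{\downarrow}W(a,b),\qquad\quad x(ab)=0\iff x(a)=x(b)=0.$$

*Proof.* Let $x\preceq y\in W(a,b)$, say with $y(a)\ge0$ and $y(b)=1$. Lemma 1(iii) forces $y(ab)=1$, and hence $x(ab)=1$.

Conversely, let $x(ab)=1$, so that $\neg(ab)\notin F_x$. We claim that the filter generated by $F_x\cup\{a,b\}$ also omits $\neg(ab)$. Otherwise $u\wedge a\wedge b\le\neg(ab)$ for some $u\in F_x$, and we may take $u\le t$. The product $w=u(a\wedge t)(b\wedge t)$ lies below each of its three factors, so $w\le\neg(ab)$. By Lemma 1(vi),
$$u\cdot ab=w\cdot ab\le f.$$
Thus $u\le\neg(ab)$, contradicting $\neg(ab)\notin F_x$.

The prime filter theorem and Lemma 2(b) now give $y\succeq x$ with $y(a),y(b)\ge0$ and $y(ab)=1$. Since $ab\le a\vee b$, we have $y\in W(a,b)$. This proves the first equivalence.

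If $x(a)=x(b)=0$, then $x(ab)=0$ by Lemma 1(i). If $x(ab)=0$, then $x(a),x(b)\ge0$ by Lemma 1(v), and neither value is $1$ by the first equivalence. $\square$

**Lemma 4.** *Points $x,y$ are incomparable if and only if $x(c)=1$ and $y(c)=-1$ for some $c\in A$.*

*Proof.* Such a $c$ clearly prevents comparability. Conversely, let $x,y$ be incomparable, and choose $a\in F_x\setminus F_y$ and $b\in F_y\setminus F_x$. Lemma 3 gives $x(a\cdot\neg b)=1$ and $y(b\cdot\neg a)=1$. By Lemma 1(iv), $y(a\cdot\neg b)=-1$. $\square$

### Step 3. The space $A_+$

The set $A_+$ is closed in $L^A$, so it is compact. By Lemma 2(b), the clopen up-sets $\{x:x(a)\ge0\}$ make it a Priestley space. The set $D$ is clopen by Lemma 2(a), and its points are minimal because $\pm1$ are $\preceq$-minimal in $L$. By Lemma 4, incomparable points have no common lower bound. So every ${\uparrow}x$ is a chain.

Let $U$ be clopen. If it contains the zero map, then ${\downarrow}U=A_+$. Otherwise, by Lemma 2(d) and compactness, $U$ is a finite union of sets $W(a,b)$. Then ${\downarrow}U$ is clopen by Lemma 3. Thus $A_+$ is a Sugihara space.

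*Morphisms.* Let $h\colon A\to B$ be a homomorphism. The map $h_+$ is continuous and monotone, and it preserves $\top$ when present. By Lemma 2(a), it preserves $D$ and its complement. It remains to show that each $z\succeq h_+(x)$ belongs to $h_+[{\uparrow}x]$.

If $z=0$, then $z=h_+(0)$. Otherwise consider any $W(a,b)$ containing $z$. Lemma 3 in $A$ gives $x(h(a)h(b))=h_+(x)(ab)=1$. Lemma 3 in $B$ then gives $y\succeq x$ with $h_+(y)\in W(a,b)$. By Lemma 2(d), $z$ lies in the closure of $h_+[{\uparrow}x]$. This set is compact, hence closed.

### Step 4. The isomorphism $A\cong(A_+)^+$

Put $\hat a(x)=x(a)$. By Lemmas 2(a), 2(c) and 3, the map $a\mapsto\hat a$ is an embedding of $A$ into $(A_+)^+$. To prove it onto, fix $\alpha\in(A_+)^+$.

We claim that for any points $x,y$ there is $a_{xy}\in A$ with
$$x(a_{xy})\ge\alpha(x),\qquad y(a_{xy})\le\alpha(y).$$
If $\alpha(x)\le0\le\alpha(y)$, take $t$. This works by Lemma 2(a), since $\alpha$ does not vanish on $D$.

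Otherwise $\alpha(y)=-1$ or $\alpha(x)=1$. The second case reduces to the first: solve the problem for $(-\alpha,y,x)$ and negate the solution. So let $\alpha(y)=-1$, which implies $y\ne0$.

- If $\alpha(x)=-1$, take any element outside $F_y$.
- If $\alpha(x)=0$, then $x\not\preceq y$. Take any element of $F_x\setminus F_y$.
- If $\alpha(x)=1$, then $x$ and $y$ are incomparable. Use Lemma 4.

This proves the claim.

For fixed $x$, the open sets $\{\hat a_{xy}\le\alpha\}$ cover $A_+$ as $y$ varies. By compactness, some finite meet $a_x$ of the elements $a_{xy}$ satisfies $\hat a_x\le\alpha$ everywhere, with equality at $x$. The open sets $\{\hat a_x=\alpha\}$ also cover $A_+$. So some finite join $a$ of the elements $a_x$ satisfies $\hat a=\alpha$. (If $A_+$ is empty, take $a=t$.)

### Step 5. The isomorphism $X\cong(X^+)_+$

Put $\varepsilon(x)(\alpha)=\alpha(x)$. The map $\varepsilon$ is continuous and monotone, and it preserves $\top$ when present. By Lemma 2(a), it preserves $D$ and its complement.

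If $x\not\preceq y$, take a clopen up-set $U$ containing $x$ but not $y$. Let $t_U$ equal $t$ on $U$ and $-1$ elsewhere. Then $t_U\in X^+$, $t_U(x)\ge0$ and $t_U(y)=-1$. So $\varepsilon(x)\not\preceq\varepsilon(y)$, and $\varepsilon$ is an order embedding.

If a set $W(\alpha,\beta)$ misses $\varepsilon[X]$, then $\alpha\le\neg\beta$ in $X^+$, so $W(\alpha,\beta)$ is empty. By Lemma 2(d), the closed set $\varepsilon[X]$ therefore contains every nonzero point. In the pointed case it also contains $0=\varepsilon(\top)$. Thus $\varepsilon$ is onto. A continuous bijection between compact Hausdorff spaces is a homeomorphism, so $\varepsilon$ is an isomorphism.

Finally, both evaluation maps are natural, since $(h_+)^+(\hat a)=\widehat{h(a)}$ and $(\varphi^+)_+(\varepsilon(x))=\varepsilon(\varphi(x))$. This proves Theorem A. $\blacksquare$

**Remark.** These are exactly the functors of [8]. There the relation $xQy$ on $A_+$ means that no element has opposite nonzero values at $x$ and $y$. By Lemma 4, this is comparability. The product on $X^+$ is defined in [8] by transport from a twist product. By Lemmas 2(c) and 3, the product of any Sugihara monoid is determined by $\wedge,\vee,\neg$, so that product coincides with (2).

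## 4. The reflection construction

In this section, as in [8, §6], algebras are bounded and spaces are unpointed.

Let $A_*$ be the set of prime filters of $A$, ordered by inclusion and topologized as a subspace of $2^A$. Equip it with the involution $F\mapsto F'$, the subset $I=\{F:t\in F\}$ and the relation
$$R(F,G,H)\iff ab\in H\text{ for all }a\in F,\ b\in G.$$
For a homomorphism $h$, put $h_*(F)=h^{-1}[F]$. Urquhart's duality [13], restricted to bounded Sugihara monoids, says that $(-)_*$ is a dual equivalence from $\mathsf{SM}_\bot$ to the category $\mathsf{SRS}$ of Sugihara relevant spaces. In particular, the objects and morphisms of $\mathsf{SRS}$ are the isomorphic copies of the structures $A_*$ and the maps $h_*$. We need nothing else about $\mathsf{SRS}$.

**Lemma 5 (majority rule).** *$R(F,G,H)$ holds if and only if at least two of the following hold:*
$$F\subseteq H,\qquad G\subseteq H,\qquad F\subseteq G'.$$

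*Proof.* The first two inclusions together imply $R(F,G,H)$, since $a\wedge b\le ab$. Conversely, $R(F,G,H)$ implies at least one of them, since $ab\le a\vee b$ and $H$ is prime.

Write $H=K'$. Then $R(F,G,K')$ says that no $a\in F$, $b\in G$, $c\in K$ satisfy $ab\le\neg c$. By (1), this is symmetric in $F,G,K$. The three inclusions become $F\subseteq K'$, $G\subseteq K'$ and $F\subseteq G'$, and each is symmetric in its two filters. So the first paragraph applies to any two of them: together they imply $R(F,G,H)$, and they cannot both fail when it holds. $\square$

Let $X$ be a Sugihara space. Its *reflection* $X^{\bowtie}$ is the topological sum of $X$ and a copy $\{-x:x\in X\setminus D\}$ of $X\setminus D$. Extend $-$ to an involution fixing each point of $D$, put $|{\pm x}|=x$, and let $I=X$. Extend the order by declaring, for $x,y\in X\setminus D$ and $z\in X$,
$$-x\preceq-y\iff y\preceq x,\qquad -x\preceq z\iff x,z\text{ are comparable},\qquad z\not\preceq-x.$$
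Let $R(p,q,r)$ mean that at least two of $p\preceq r$, $q\preceq r$, $p\preceq-q$ hold. We check below that this is the relation used in [8]. For a morphism $\varphi$, put $\varphi^{\bowtie}(\pm x)=\pm\varphi(x)$.

In the other direction, for $Y$ in $\mathsf{SRS}$, let $Y_{\bowtie}$ be the ordered subspace $I$, with $D=\{y:y=y'\}$. Morphisms are restricted to $I$.

**Theorem B.** *The constructions $(-)^{\bowtie}$ and $(-)_{\bowtie}$ form an equivalence between $\mathsf{SS}$ and $\mathsf{SRS}$. There are natural isomorphisms $(A_+)^{\bowtie}\cong A_*$ and $A_+\cong(A_*)_{\bowtie}$.*

*Proof.* Define $\Phi\colon(A_+)^{\bowtie}\to A_*$ by $\Phi(x)=F_x$ and $\Phi(-x)=F'_x$. Note that $F_x=F'_x$ exactly when $x\in D$. By Lemma 2, $\Phi$ is a bijection preserving $I$ and the involution. It is continuous because each $\hat a$ is, so it is a homeomorphism.

By Lemma 2(b), $\Phi$ preserves and reflects the order on each summand. Let $x\notin D$. Then $F_z\not\subseteq F_x'$, because $t\notin F'_x$. By Lemma 4, $F'_x\subseteq F_z$ holds exactly when $x$ and $z$ are comparable. Thus $\Phi$ is an order isomorphism. By Lemma 5, it also preserves and reflects $R$.

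The isomorphism $\Phi$ is natural, since $h^{-1}[F_x]=F_{x\circ h}$ and $h^{-1}[F'_x]=F'_{x\circ h}$. It restricts to a natural isomorphism $A_+\cong(A_*)_{\bowtie}$.

Both $(-)_+$ and $(-)_*$ are dual equivalences. So every object and morphism of $\mathsf{SS}$ or $\mathsf{SRS}$ is, up to isomorphism, the dual of one in $\mathsf{SM}_\bot$. The two natural isomorphisms therefore show that the constructions take values in the stated categories and are mutually quasi-inverse. $\blacksquare$

**Agreement with the relation of [8].** There $R(p,q,r)$ means that a partial product $p\cdot q$ is defined and lies below $r$. For incomparable $p,q$, this product is their join, if it exists. For comparable $p,q$, it is the one of larger absolute value, or $\min(p,q)$ if $|p|=|q|$. (The further clause in [8], that $p\cdot q$ is the join when $p,q\in X$, is a special case.)

By the definition of the order, $p,q$ are comparable exactly when $|p|,|q|$ are. Also, $|p|\prec|q|$ implies $-|q|\prec p\prec|q|$.

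Suppose that $p,q$ are comparable. The majority rule then says $m\preceq r$, where $m=\min(p,q)$ if $p\preceq-q$, and $m=\max(p,q)$ otherwise. If $|p|\prec|q|$, then $m=q$ for either sign of $q$. The case $|q|\prec|p|$ is symmetric. If $|p|=|q|$, then $p=\pm q$ and $m=\min(p,q)$. So $m=p\cdot q$.

Suppose that $p,q$ are incomparable. Then $p\not\preceq-q$, so the rule says that $r$ is a common upper bound. We must show that if there is such a bound, then there is a least one. For any such $r$, the point $|r|$ is comparable with both of the incomparable points $|p|,|q|$. Since principal up-sets of $X$ are chains, $|r|$ lies strictly above both. Then $-|r|\prec p$, so $r=|r|$. The common upper bounds therefore form the closed chain ${\uparrow}|p|\cap{\uparrow}|q|$ in $X$. By compactness, this chain has a least element if it is nonempty.

## 5. The Galatos–Raftery equivalence

A *relative Stone algebra* is a lattice with top $t$ in which $\wedge$ has a residual $\Rightarrow$ satisfying $(a\Rightarrow b)\vee(b\Rightarrow a)=t$. A *Gödel algebra* is a bounded one. A constant $f$ is *Boolean* if $a\vee(a\Rightarrow f)=t$ for all $a$.

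The *negative cone* of a Sugihara monoid is $A^-=\{a:a\le t\}$, with $a\Rightarrow b=(a\to b)\wedge t$ and the constant $f$. By Lemma 1(i), the product on $A^-$ is the meet, so $\Rightarrow$ is the residual of $\wedge$.

**Corollary C** ([10], in the form given in [8]). *The functor $A\mapsto A^-$ is an equivalence from $\mathsf{SM}$ to relative Stone algebras with Boolean constant, and from $\mathsf{SM}_\bot$ to Gödel algebras with Boolean constant. The map $a\mapsto(a\wedge t,\neg a\wedge t)$ is a bijection from $A$ onto*
$$\{(u,v)\in A^-\times A^-:u\vee v=t,\ u\wedge v\le f\}.$$

*Proof.* Here, and only here, we use Esakia duality ([7]; see [2] for the pointed version), in the following standard form. Esakia spaces whose principal up-sets are chains are dual to Gödel algebras, through the algebra $X^*$ of clopen up-sets with $U\Rightarrow V=X\setminus{\downarrow}(U\setminus V)$. The pointed spaces are dual to relative Stone algebras, with $X^*$ consisting of the nonempty clopen up-sets.

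An element $X\setminus D$ of $X^*$ is Boolean exactly when ${\downarrow}(U\cap D)\subseteq U$ for all $U\in X^*$. By Priestley separation, this says that $D$ consists of minimal points. Preservation of the constant corresponds to $\varphi^{-1}[D_Y]=D_X$. Hence $X\mapsto(X^*,X\setminus D)$ is a dual equivalence from $\mathsf{pSS}$, or $\mathsf{SS}$, to the corresponding category in the statement.

The map $U\mapsto t_U$ of Step 5 is a natural order isomorphism from $X^*$ onto $(X^+)^-$, with inverse $\alpha\mapsto\{\alpha\ge0\}$. It therefore preserves the residual of $\wedge$, and it sends $X\setminus D$ to $f$. The equivalence now follows from Theorem A.

Under these identifications, the last map in the statement is $\alpha\mapsto(\{\alpha\ge0\},\{\alpha\le0\})$. By the definition of $X^+$, it is a bijection onto the pairs in $X^*$ whose union is $X$ and whose intersection misses $D$. $\blacksquare$
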